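\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tI}{\tilde{\mathcal{I}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Aubry-Mather theory with arbitrary dependence on $u$]{Aubry-Mather theory for contact Hamiltonian systems with arbitrary dependence on the contact variable}
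\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study contact Hamiltonians $H(x,u,p)$ that are Tonelli in $p$, with no condition on their dependence on $u$. The covering property and the local and global characterizations of the Ma\~n\'e set are known on closed manifolds when $H$ is uniformly Lipschitz in $u$. We prove them for every $H$ on every manifold, allowing weak KAM solutions to take the values $\pm\infty$. On a closed manifold we determine exactly when all nontrivial solutions are finite. An Osgood condition on the set $\{H\le 0\}$ suffices, and it is the optimal growth condition for the real-valued theorem. We also show that the known theorem on the Aubry set of non-decreasing Hamiltonians is false without monotonicity, even for analytic $H$ that are affine in $u$. It holds for every $H$ once static orbits are replaced by weakly static ones, and the two notions agree in the non-decreasing case.
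\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and assumptions}
For a Tonelli Hamiltonian $H(x,p)$, the works of Mather \cite{M1}, Ma\~n\'e \cite{Mn} and Fathi \cite{Fat} single out three nested invariant sets of minimizing orbits and describe them through solutions of the Hamilton-Jacobi equation. The corresponding theory for the contact system
\begin{equation}\label{CH}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=H_p\cdot p-H
\end{equation}
on $T^*M\times\R$, and for the equation
\begin{equation}\label{HJ}\tag{HJ}
H(x,u,Du)=0,
\end{equation}
began with the discounted case \cite{MS,MK} and the strictly increasing case \cite{WWY2}. It rests on the implicit variational principle of \cite{WWY}.

K. Wang, L. Wang and J. Yan \cite{WWY4} went beyond strict monotonicity. For a $C^3$ Tonelli Hamiltonian on a closed manifold such that \eqref{HJ} has a solution, they proved the following.
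\begin{itemize}
\item If $|H_u|\le\lambda$, the semi-static rays fill out exactly the pseudographs of the weak KAM solutions. The Ma\~n\'e set is closed, and it is the union of the sets where solutions touch their conjugates \cite[Theorem 1.3, Remark 1.4]{WWY4}.
\item If $0\le H_u\le\lambda$, the Aubry set is closed. It contains the Mather set and the limit sets of all semi-static rays \cite[Theorem 1.5]{WWY4}.
\end{itemize}
Ni and Wang \cite{NW} refined the second result, still for $0\le H_u\le\lambda$. The decomposition of the Ma\~n\'e set was revisited and applied in \cite{RWY,JYZ,WYZ}. As far as we know, all existing versions of it assume a uniform Lipschitz bound in $u$.

We determine what remains of these two theorems when nothing is assumed about the variable $u$. Throughout, $M$ is a connected Riemannian manifold without boundary and of positive dimension. It need not be compact or complete. The function $H:T^*M\times\R\to\R$ is of class $C^2$ and satisfies only
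\begin{itemize}
\item[\textbf{(H1)}] \emph{Strict convexity}: $H_{pp}$ is everywhere positive definite;
\item[\textbf{(H2)}] \emph{Superlinearity}: $H(x,u,p)/|p|\to+\infty$ as $|p|\to\infty$, for each fixed $(x,u)$.
\end{itemize}
Two obstacles appear in this generality.
\begin{itemize}
\item The action functions may be infinite, and minimizing orbits may escape in finite time. Truncating $H$ for large $|u|$ does not remove the problem, because being semi-static is a global condition. In fact the first theorem becomes false for real-valued solutions.
\item Without monotonicity, the Ma\~n\'e potential can be discontinuous in its initial point. The second theorem then fails even when $H$ is Lipschitz in $u$.
\end{itemize}

We therefore do not use the finite-time action function. We work in $M\times\R$ with the curves satisfying $\dot u\ge L(x,u,\dot x)$, where $L$ is the Legendre transform of $H$, and with the regions that such curves cannot leave. This viewpoint is borrowed from causality theory, where future sets are bounded by hypersurfaces ruled by light rays \cite[Section 6.3]{HE}, \cite{Min2}. Minguzzi \cite{Min} related that theory to classical weak KAM theory. For Lipschitz contact Hamiltonians, the invariance of epigraphs of subsolutions is due to Shu, Yan and Zhao \cite{SYZ}. The construction of solutions from rays follows \cite{Con} and \cite[Lemma 2.1]{WWY4}. All the facts we need about contact systems are proved below.

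\subsection{Ma\~n\'e sets}
A locally Lipschitz curve $\zeta=(x,u)$ in $M\times\R$, defined on an interval of positive length, is \emph{feasible} if $\dot u\ge L(x,u,\dot x)$ almost everywhere. For $q\in M\times\R$ and $y\in M$, set
\begin{align*}
\Psi_q(y)&:=\inf\{u\in\R:\ \text{some feasible curve goes from $q$ to $(y,u)$}\},\\
\Psi^q(y)&:=\sup\{u\in\R:\ \text{some feasible curve goes from $(y,u)$ to $q$}\},
\end{align*}
with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. In the setting of \cite{WWY4}, Herglotz' principle \cite{CCJWY} identifies these functions with the potentials $\inf_{s>0}h_q(y,s)$ and $\sup_{s>0}h^q(y,s)$ used there.

Let $\Phi_t$ be the local flow of \eqref{CH}, and let $\pi:T^*M\times\R\to M$ be the projection. For $z\in T^*M\times\R$, let $I_z$ be the maximal interval of existence of its orbit. Write $\Phi_t(z)=(x(t),u(t),p(t))$ and $\zeta_z(t):=(x(t),u(t))$.

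\begin{definition}[Ma\~n\'e set]
A feasible curve $\zeta=(x,u)$ is \emph{semi-static} if
\begin{equation}\label{semi}
u(t_2)=\Psi_{\zeta(t_1)}(x(t_2))
\end{equation}
whenever $t_1\le t_2$. We write $z\in\tN^-$, $z\in\tN^+$ or $z\in\tN$ if $\zeta_z$ is semi-static on $I_z\cap(-\infty,0]$, on $I_z\cap[0,+\infty)$ or on $I_z$, respectively. The set $\tN$ is the \emph{Ma\~n\'e set}.
\end{definition}

\begin{definition}[Weak KAM solutions]
A \emph{subsolution} is a continuous function $w:M\to[-\infty,+\infty]$ that is locally Lipschitz on $D_w:=\{|w|<\infty\}$ and satisfies $H(x,w,Dw)\le0$ almost everywhere on $D_w$. A feasible curve is \emph{$w$-calibrated} if it lies in $\gr w:=\{(x,w(x)):x\in D_w\}$.

We denote by $\bS_-$ (resp.\ $\bS_+$) the set of subsolutions $v$ such that each point of $\gr v$ is the final (resp.\ initial) point of a $v$-calibrated curve. Its elements are the \emph{backward} (resp.\ \emph{forward}) \emph{solutions}. The real-valued ones form the subset $\cS_-$ (resp.\ $\cS_+$). The constants $\pm\infty$ are called \emph{trivial}.
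\end{definition}

On a closed manifold, $\cS_\pm$ are the usual sets of weak KAM solutions, by \eqref{dom} and Proposition \ref{graph} below. For $v\in\bS_\pm$, define
\begin{align*}
G_v&:=\cl\{(x,v(x),Dv(x)):\ x\in D_v,\ Dv(x)\text{ exists}\}\subseteq T^*M\times\R,\\
\tN_v&:=\{z:\ \Phi_t(z)\in G_v\text{ for all }t\in I_z\}.
\end{align*}
The \emph{conjugates} of a subsolution $w$ are
\[
w^\flat:=\sup\{v\in\bS_+:v\le w\},\qquad w^\sharp:=\inf\{v\in\bS_-:v\ge w\}.
\]
For $v_\pm\in\bS_\pm$, put
\[
\I_{v_-}:=\{x\in D_{v_-}:v_-(x)=v_-^\flat(x)\},\qquad
\I_{v_+}:=\{x\in D_{v_+}:v_+(x)=v_+^\sharp(x)\},
\]
and $\tI_v:=\{(x,v(x),Dv(x)):x\in\I_v\}$. We call $(v_-,v_+)$ a \emph{conjugate pair} if $v_+=v_-^\flat$ and $v_-=v_+^\sharp$.

\begin{theorem}\label{thmN}
The following hold for every $H$ satisfying {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(1)] {\bf Covering property}:
\[
\tN^-=\bigcup_{v_-\in\bS_-}G_{v_-},\qquad \tN^+=\bigcup_{v_+\in\bS_+}G_{v_+}.
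\]
\item[(2)] {\bf Local characterizations}: let $v_\pm\in\bS_\pm$. Then $v_-^\flat\in\bS_+$ and $v_+^\sharp\in\bS_-$. The function $v_\pm$ is differentiable at each point of $\I_{v_\pm}$, and
\[
\tN_{v_-}=\tI_{v_-}=G_{v_-}\cap G_{v_-^\flat},\qquad
\tN_{v_+}=\tI_{v_+}=G_{v_+}\cap G_{v_+^\sharp}.
\]
In particular, $\tN_{v_-}=\tN_{v_+}=G_{v_-}\cap G_{v_+}$ for a conjugate pair.
\item[(3)] {\bf Global characterizations}: the sets $\tN^\pm$ and $\tN$ are closed, and
\[
\tN=\bigcup_{v_-\in\bS_-}\tN_{v_-}=\bigcup_{v_+\in\bS_+}\tN_{v_+}.
\]
If $M$ is closed and $v\in\cS_-\cup\cS_+$, then $\tN_v$ is compact and nonempty.
\end{itemize}
\end{theorem}

\begin{remark}
Our $\tN_v$ is the set denoted by $\tilde\Sigma_v$ in \cite{WWY4}; we follow the convention of \cite{RWY}. In \cite{WWY4} the symbol $\tN_v$ stands for $\tN\cap G_v$, which can be strictly larger. For $H=\frac12p^2-\frac12\sin^2x$ on $\R/2\pi\mathbb Z$, the $1$-jet graphs of $1\pm\cos x$ lie in $\tN$. So $v=1-|\cos x|\in\cS_-$ has $\tN\cap G_v=G_v$, whereas only two equilibria stay in $G_v$ for all time. The local characterizations must therefore be read with the present definition.
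\end{remark}

\subsection{Real-valued solutions}
Let $M$ be closed. We consider two conditions.
\begin{itemize}
\item[\textbf{(C)}] \emph{Connectivity}: $\Psi_q(y)<+\infty$ and $\Psi^q(y)>-\infty$ for all $q\in M\times\R$ and $y\in M$.
\item[\textbf{(O)}] \emph{Osgood growth}: there is a continuous $\rho:\R\to(0,+\infty)$ such that $H(x,u,p)\le0$ implies $|p|\le\rho(u)$, and
\begin{equation}\label{osg}
\int_{-\infty}^0\frac{du}{\rho(u)}=\int_0^{+\infty}\frac{du}{\rho(u)}=+\infty.
\end{equation}
\end{itemize}
If $|H_u|\le\lambda$, then $H\ge|p|-C-\lambda|u|$ for some $C>0$, so (O) holds. But (O) does not restrict $H_u$. For instance, it holds for $\frac12|p|^2+W(x,u)$ whenever $W\ge-C(1+u^2)\log^2(2+|u|)$. Osgood conditions were used in \cite{WY} for a different purpose, the construction of the finite-time action function.

\begin{theorem}\label{thmR}
Let $M$ be closed.
\begin{itemize}
\item[(1)] {\bf Finiteness criterion}: the following are equivalent.
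\begin{itemize}
\item[(a)] Condition {\rm(C)} holds.
\item[(b)] Every nontrivial subsolution is real-valued.
\item[(c)] Every nontrivial element of $\bS_-\cup\bS_+$ is real-valued.
\end{itemize}
\item[(2)] {\bf Growth condition}: {\rm(O)} implies {\rm(C)}.
\item[(3)] {\bf Real-valued theory}: assume {\rm(C)}. Then Theorem \ref{thmN} holds with $\cS_\pm$ in place of $\bS_\pm$, and semi-static rays are bounded and defined on whole half-lines. If one of the sets $\cS_\pm$, $\tN^\pm$, $\tN$ is nonempty, then all of them are, and $\pi\tN^\pm=M$. For $v_\pm\in\cS_\pm$, the conjugates are the uniform limits
\[
v_-^\flat=\lim_{t\to+\infty}T_t^+v_-,\qquad v_+^\sharp=\lim_{t\to+\infty}T_t^-v_+
\]
of the Lax-Oleinik operators, which are defined in Section \ref{secR}.
\end{itemize}
\end{theorem}

Condition \eqref{osg} cannot be weakened, even for mechanical Hamiltonians.

\begin{theorem}[\bf Optimality]\label{thmO}
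Let $M$ be closed, and let $\rho:\R\to(0,+\infty)$ be a smooth function for which \eqref{osg} fails. There is a smooth $f:M\to[0,1]$ such that
\begin{equation}\label{E1}\tag{E1}
H(x,u,p)=\tfrac12|p|^2-\tfrac12f(x)\rho(u)^2
\end{equation}
has $\cS_-\ne\emptyset$ and the following properties.
\begin{itemize}
\item[(1)] If $\int_0^{+\infty}du/\rho<\infty$, some equilibrium in $\tN$ lies in no $G_v$ with $v\in\cS_-$.
\item[(2)] If $\int_{-\infty}^0du/\rho<\infty$, some equilibrium in $\tN$ lies in no $G_v$ with $v\in\cS_+$.
\end{itemize}
\end{theorem}

For $\rho(u)=e^{-u}$, the Hamiltonian \eqref{E1} satisfies $H_u\ge0$. So infinite values cannot be avoided even in the non-decreasing case. The optimality here concerns the function $\rho$; we do not claim that the real-valued covering property of an individual $H$ forces (O) or (C).

\subsection{Aubry sets and Mather sets}
We return to an arbitrary manifold.

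\begin{definition}[Static and weakly static orbits]
The orbit of $z\in\tN$ is \emph{static} if \eqref{semi} holds for all $t_1,t_2\in I_z$, in either order. It is \emph{weakly static} if
\begin{equation}\label{weak}
\Psi_{x(t_1),\,u(t_1)-\eps}(x(t_2))\le u(t_2)\qquad\text{for all }t_1,t_2\in I_z,\ \eps>0.
\end{equation}
The union of the static orbits is the \emph{Aubry set} $\tA$. The union of the weakly static orbits is denoted by $\tA^*$, and we put $\tA^*_v:=\tA^*\cap\tN_v$.
\end{definition}

The set $\tA$ is the Aubry set of \cite{WWY4}. Passing to $\tA^*$ is analogous to replacing the causal relation of a spacetime by its closure. A \emph{Mather measure} is an invariant Borel probability measure with compact support in $\tN$. The \emph{Mather set} $\tM$ is the closure of the union of these supports.

\begin{theorem}\label{thmA}
The following hold for every $H$ satisfying {\rm(H1)} and {\rm(H2)}.
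\begin{itemize}
\item[(1)] {\bf Characterizations}: $\tA^*$ is closed, it projects injectively to $M\times\R$, and
\[
\tA^*=\bigcup_{v_-\in\bS_-}\tA^*_{v_-}=\bigcup_{v_+\in\bS_+}\tA^*_{v_+}.
\]
\item[(2)] {\bf Asymptotic behavior}: every point of $\tN$ that is non-wandering for $\Phi_t$ belongs to $\tA^*$. For $v_\pm\in\bS_\pm$, the $\alpha$-limit set of each point of $G_{v_-}$ lies in $\tA^*_{v_-}$, and the $\omega$-limit set of each point of $G_{v_+}$ lies in $\tA^*_{v_+}$.
\item[(3)] {\bf Inclusion relation}: positively recurrent points of $\tN$ belong to $\tA$, and
\[
\tM\subseteq\cl\tA\subseteq\tA^*\subseteq\tN.
\]
If $M$ is closed and $\cS_-\neq\emptyset$, then $\tM\ne\emptyset$.
\item[(4)] {\bf The monotone case}: suppose that $H(x,u,p)\le0$ implies $H(x,u',p)\le0$ for all $u'<u$. This holds, for example, if $H_u\ge0$. Then $\tA^*=\tA$.
\end{itemize}
\end{theorem}

By (4), this theorem extends \cite[Theorem 1.5]{WWY4}, with $\tN_v$ understood as above. Our last result shows that $\tA^*$ cannot be replaced by $\tA$, or by its closure. It uses Ma\~n\'e's Hamiltonian of a vector field with a negative discount, the time reversal of the type of example in \cite[Proposition 1.12]{WWY4}.

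\begin{theorem}[\bf Static orbits without monotonicity]\label{thmE}
Let $M$ be closed, let $V$ be a $C^2$ vector field on $M$, let $\lambda>0$, and set
\begin{equation}\label{E2}\tag{E2}
H(x,u,p)=-\lambda u+\tfrac12|p|^2+p\cdot V(x).
\end{equation}
Let $K\ge0$ satisfy $\langle\nabla_\xi V,\xi\rangle\le K|\xi|^2$ for all $\xi\in TM$.
\begin{itemize}
\item[(1)] We have $\tN=\tA^*=\{(x,0,0):x\in M\}$. If $\lambda>2K$, then
\[
\tA=\{(x,0,0):\ x\text{ is positively recurrent for }V\}.
\]
\item[(2)] On $\T^2=(\R/2\pi\mathbb Z)^2$, let $\psi=\sin x_1\sin x_2$ and $V=V_0:=(\partial_2\psi,-\partial_1\psi)$, for which one can take $K=1$. If $\lambda\le2$, then $\tA=\tN$. If $\lambda>2$, then $\tA$ is not closed and does not contain $\tM$.
\item[(3)] If $V=V_0-\psi\nabla\psi$ and $\lambda>2K$, then $\tA$ consists of eight points, and some orbit in $\tN$ has an $\omega$-limit set that is not contained in $\tA$.
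\end{itemize}
\end{theorem}

Thus the constant $2$ in (1) is sharp. Multiplying $V$ by a small constant gives the same failures with $\lambda$ arbitrarily small.

Theorem \ref{thmN} is proved in Section \ref{secN}, Theorem \ref{thmR} in Section \ref{secR}, and Theorem \ref{thmA} in Section \ref{secA}. Section \ref{secE} treats the examples. Appendix \ref{appA}, which does not depend on the other sections, contains the basic properties of subsolutions and calibrated curves. Appendix \ref{appB} proves a compactness lemma.

\section{Ma\~n\'e sets}\label{secN}

We say that $(x,u)$ is \emph{above} $w$ if $u\ge w(x)$, and \emph{strictly above} $w$ if $u>w(x)$; similarly for \emph{below}. We use three facts from Appendix \ref{appA} repeatedly.
\begin{itemize}
\item A feasible curve that is above (resp.\ strictly above) a subsolution at some time remains so at all later times (Proposition \ref{sub}).
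\item Infima, suprema and limits of subsolutions are subsolutions, and $\Psi_{x,u}$ is the largest subsolution $w$ with $w(x)\le u$ (Proposition \ref{fam}).
\item Calibrated curves lift to orbits in $\{H=0\}$ (Proposition \ref{cal}).
\end{itemize}
The reversal (F4) of Appendix \ref{appA} exchanges backward and forward objects, so we prove only one statement from each symmetric pair.

\subsection{A Busemann backward solution}
The following lemma replaces the existence of minimizers. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{limit}
Let $w_n$ be subsolutions converging pointwise to $w$. Let $q\in\gr w$, and let $W$ be a compact neighborhood of $q$ in $M\times\R$. Let $\zeta_n:[-T_n,0]\to M\times\R$ be feasible curves lying above $w_n$, with $\zeta_n(0)\to q$. Suppose that, for each $n$, either $T_n\ge1$ or $\zeta_n$ is not contained in $W$. Then $q$ is the final point of a $w$-calibrated curve.
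\end{lemma}

\begin{lemma}\label{ongraph}
A feasible curve $\zeta=(x,u):J\to M\times\R$ is semi-static if and only if it lies in the graph of a subsolution. In that case $\Psi_{\zeta(t)}$ is non-decreasing in $t$, and $\inf_{t\in J}\Psi_{\zeta(t)}$ is the largest subsolution whose graph contains $\zeta$.
\end{lemma}

\begin{proof}
If $\zeta$ lies in $\gr w$, then $w\le\Psi_{\zeta(t)}$ for all $t$. For $t_1\le t_2$ this gives
\[
u(t_2)=w(x(t_2))\le\Psi_{\zeta(t_1)}(x(t_2))\le u(t_2).
\]
Conversely, let $\zeta$ be semi-static. For $t_1\le t_2$, the subsolution $\Psi_{\zeta(t_1)}$ has the value $u(t_2)$ at $x(t_2)$, so $\Psi_{\zeta(t_1)}\le\Psi_{\zeta(t_2)}$. Hence the subsolution $b:=\inf_{t\in J}\Psi_{\zeta(t)}$ satisfies
\[
b(x(s))=\inf_{t\le s}\Psi_{\zeta(t)}(x(s))=u(s)\qquad\text{for }s\in J.
\]
Its maximality follows from the first sentence of the proof.
\end{proof}

In particular, semi-static curves are preserved by reversal, and $H=0$ on $\tN^\pm$.

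\begin{lemma}\label{bus}
For $z\in\tN^-$, the function $b_z:=\inf\{\Psi_{\zeta_z(t)}:t\in I_z,\ t\le0\}$ belongs to $\bS_-$. Its graph contains $\zeta_z(t)$ for all $t\le0$ in $I_z$, and for all $t\in I_z$ if $z\in\tN$.
\end{lemma}

\begin{proof}
The last sentence follows from Lemma \ref{ongraph}; if $z\in\tN$, monotonicity shows that the infimum may be taken over all of $I_z$.

Let $q=(y,b_z(y))\in\gr b_z$, and let $t_n\in I_z$ decrease to $\inf I_z$. Then $\Psi_{\zeta_z(t_n)}(y)\to b_z(y)$. So there are feasible curves $\zeta_n$ from $\zeta_z(t_n)$ to points $(y,u_n)$ with $u_n\to b_z(y)$. They start on $\gr b_z$, hence lie above $b_z$.

If $\inf I_z=-\infty$, prolong $\zeta_n$ backward by the arc $\zeta_z|_{[t_n-1,t_n]}$, so that its duration is at least $1$. If $\inf I_z>-\infty$, then $\zeta_z(t_n)$ leaves every compact set by (F1). In both cases Lemma \ref{limit}, with $w_n=b_z$, gives a calibrated curve ending at $q$.
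\end{proof}

By reversal, each $z\in\tN^+$ has a forward solution $b^z$. It is the smallest subsolution whose graph contains the forward ray of $z$, and its graph contains the whole curve $\zeta_z$ if $z\in\tN$.

\subsection{Covering property of $\tN^\pm$}

\begin{proposition}\label{graph}
Let $v\in\bS_-$. Then $z\in G_v$ if and only if $\zeta_z(t)\in\gr v$ for all $t\le0$ in $I_z$. The lift of every $v$-calibrated curve lies in $G_v$, and $G_v$ projects onto $\gr v$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $z$ such that $\zeta_z(t)\in\gr v$ for all $t\le0$ in $I_z$. It is closed, because $\gr v$ is closed and the flow is continuous on an open domain.

Suppose that $\zeta_z$ lies in $\gr v$ on some interval $[-\delta,0]$ with $\delta>0$. Let $\tau$ be the infimum of the $t\in I_z$ such that $\zeta_z([t,0])\subseteq\gr v$. If $\tau\in I_z$, then $\zeta_z(\tau)\in\gr v$, and we may prolong $\zeta_z|_{[\tau,0]}$ backward by a calibrated curve. By Proposition \ref{cal}, the prolonged curve is the projection of an orbit, necessarily that of $z$. This contradicts the choice of $\tau$, so $z\in\Gamma$. Consequently, lifts of calibrated curves lie in $\Gamma$, and $\Gamma$ projects onto $\gr v$.

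If $v$ is differentiable at $x\in D_v$, then by Proposition \ref{cal} the lift of a calibrated curve ending at $(x,v(x))$ ends at $(x,v(x),Dv(x))$. Hence $G_v\subseteq\Gamma$. Conversely, let $z\in\Gamma$. By the same proposition, $\Phi_t(z)=(x(t),v(x(t)),Dv(x(t)))$ for $t<0$. Letting $t\to0^-$ gives $z\in G_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}(1)]
If $v\in\bS_-$, then $G_v\subseteq\tN^-$ by Proposition \ref{graph} and Lemma \ref{ongraph}. If $z\in\tN^-$, then $z\in G_{b_z}$ by Lemma \ref{bus} and Proposition \ref{graph}.
\end{proof}

Proposition \ref{graph} and its reversal also give
\begin{equation}\label{slice}
\tN_v=\{z:\ \zeta_z(I_z)\subseteq\gr v\}\qquad\text{for }v\in\bS_\pm.
\end{equation}

\subsection{Local characterizations}

\begin{lemma}\label{lattice}
The infimum of any family in $\bS_-$ belongs to $\bS_-$. The supremum of any family in $\bS_+$ belongs to $\bS_+$.
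\end{lemma}

\begin{proof}
Let $v$ be the infimum, and let $q=(y,v(y))\in\gr v$. Choose members $v_n$ of the family with $v_n(y)$ finite and $v_n(y)\to v(y)$. Choose $z_n\in G_{v_n}$ over $(y,v_n(y))$. The backward ray of $z_n$ lies in $\gr v_n$, hence above $v$. By (F1), it is either defined on $(-\infty,0]$ or leaves every compact set. So Lemma \ref{limit} applies to suitable arcs of these rays, with $w_n=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}(2)]
Let $v\in\bS_-$. By Lemma \ref{lattice}, $v^\flat\in\bS_+$.

Let $z\in\tN_v$. By \eqref{slice} and Lemma \ref{ongraph}, $z\in\tN$. The minimality of $b^z$ gives $b^z\le v$, and therefore $b^z\le v^\flat\le v$. Both $\gr b^z$ and $\gr v$ contain $\zeta_z$, so $\gr v^\flat$ does too. Thus $\tN_v\subseteq G_v\cap G_{v^\flat}$. Clearly $\pi(G_v\cap G_{v^\flat})\subseteq\I_v$.

Now let $y\in\I_v$. Take any $z\in G_v$ and any $z'\in G_{v^\flat}$ over $(y,v(y))$. The forward ray $(x(t),u(t))$ of $z'$ starts on $\gr v$, so it stays above $v$. Hence
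\[
u(t)=v^\flat(x(t))\le v(x(t))\le u(t).
\]
The backward ray of $z$ followed by the forward ray of $z'$ is thus a $v$-calibrated curve. By Proposition \ref{cal}, $v$ is differentiable at $y$ and $z=z'=(y,v(y),Dv(y))$. By \eqref{slice}, this point lies in $\tN_v$. We have shown that $G_v\cap G_{v^\flat}\subseteq\tI_v\subseteq\tN_v$.
\end{proof}

\subsection{Global characterizations}

\begin{proof}[Proof of Theorem \ref{thmN}(3)]
We have $\tN_v\subseteq\tN$ by \eqref{slice} and Lemma \ref{ongraph}. Each $z\in\tN$ lies in $\tN_{b_z}$ by Lemma \ref{bus}. This gives the decomposition.

Let $z_n\in\tN$ converge to $z$, and choose subsolutions $w_n$ whose graphs contain $\zeta_{z_n}$. By Proposition \ref{fam}, we may assume that $w_n$ converges to a subsolution $w$. Each $t\in I_z$ belongs to $I_{z_n}$ for large $n$, and, writing $\zeta_{z_n}=(x_n,u_n)$,
\[
w(x(t))=\lim_{n\to\infty}w_n(x_n(t))=\lim_{n\to\infty}u_n(t)=u(t).
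\]
So $z\in\tN$ by Lemma \ref{ongraph}. The same argument on half-lines shows that $\tN^\pm$ are closed.

If $M$ is closed and $v\in\cS_-$, then $G_v$ is compact by (F1), and it is backward invariant. Its closed subset $\tN_v$ contains the $\alpha$-limit set of each point of $G_v$, so it is nonempty.
\end{proof}

\section{Real-valued solutions}\label{secR}

In this section $M$ is closed. We prove Theorem \ref{thmR}.

\subsection{Finiteness criterion}
Assume (C), and let $w$ be a subsolution. If $w(x)<+\infty$ at some $x$, take a real $u\ge w(x)$. Then $w\le\Psi_{x,u}<+\infty$ everywhere. In the same way, $w>-\infty$ everywhere unless $w\equiv-\infty$. So (a) implies (b). Clearly (b) implies (c).

Suppose that (C) fails. By reversal, we may assume that $\Psi_{x,u}(y)=+\infty$ for some $x,u,y$. Consider the subsolution
\[
v:=\lim_{n\to\infty}\Psi^{y,n}=\sup_{n\in\mathbb N}\Psi^{y,n}.
\]
We have $v(y)=+\infty$. Also $v(x)\le u$. Otherwise a vertical segment followed by a feasible curve would lead from $(x,u)$ to some $(y,n)$.

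Let $(y',v(y'))\in\gr v$. There are feasible curves from points $(y',u_n)$ to $(y,n)$ with $u_n\to v(y')$. They lie below $v$, and their final points leave every compact set. By the reversal of Lemma \ref{limit}, a calibrated curve starts at $(y',v(y'))$. So $v$ is a nontrivial element of $\bS_+$ that is not real-valued, and (c) fails.

\subsection{Growth condition}

\begin{lemma}\label{lipP}
Let $\rho:\R\to(0,+\infty)$ be continuous, and suppose that $|p|\le\rho(u)$ on $\{H\le0\}$. Put $P(u):=\int_0^uds/\rho(s)$ for $u\in[-\infty,+\infty]$. If $w$ is a subsolution and $x\in D_w$, then
\[
|P(w(y))-P(w(x))|\le d(x,y)\qquad\text{for all }y\in M.
\]
\end{lemma}

\begin{proof}
The truncation $w^R:=\max\{-R,\min\{w,R\}\}$ is Lipschitz by Proposition \ref{sub}. It satisfies $|Dw^R|\le\rho(w^R)$ almost everywhere, because $Dw^R=0$ almost everywhere on $\{|w|\ge R\}$. So $P\circ w^R$ is $1$-Lipschitz. Let $R\to\infty$.
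\end{proof}

Under (O) we have $P(\pm\infty)=\pm\infty$, so a subsolution with one finite value is real-valued. A subsolution with no finite value is trivial, since it is continuous and $M$ is connected. Thus (O) implies (b), which proves item (2).

\subsection{Real-valued theory}
Assume (C). Trivial solutions have empty pseudographs and can be dropped from the unions in Theorem \ref{thmN}. Every semi-static ray then lies in a compact set $G_v$, so it is bounded and defined on a half-line.

If $v\in\cS_-$, then $\tN_v\ne\emptyset$. By Theorem \ref{thmN}(2), $v^\flat$ has a finite value, so $v^\flat\in\cS_+$. The reversed statement holds as well. Together with Theorem \ref{thmN} and the equality $\pi G_v=M$, this proves the assertions about nonemptiness and $\pi\tN^\pm$.

For $w\in C(M,\R)$ and $t>0$, define
\begin{multline*}
T_t^-w(y):=\inf\{u(t):\ (x,u)\text{ is feasible on }[0,t],\\ u(0)\ge w(x(0)),\ x(t)=y\},
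\end{multline*}
and define $T_t^+$ by reversal. In the Lipschitz case these are the operators of \cite{WWY4}.

Let $w\in\cS_+$. A feasible curve that starts above $w$ stays above $w$. So $T_t^-w\ge w$, and the infimum is unchanged if all durations $\ge t$ are allowed. It follows that $T_t^-w$ is non-decreasing in $t$. It also follows that $T_t^-w=\inf_q\Psi_q$, where $q$ runs over the final points of feasible curves of duration $\ge t$ that start above $w$. In particular $T_t^-w$ is a subsolution.

Each point of $\gr w^\sharp$ is the final point of calibrated curves of every duration, and these lie above $w$. Hence $T_t^-w\le w^\sharp$. Put $w_n:=T_n^-w$ and $w_\infty:=\lim_nw_n$, so that $w\le w_\infty\le w^\sharp$.

Given $y\in M$, choose a competitor for $w_{n+1}(y)$ whose final value is within $1/n$ of the infimum. Its last arc of duration $1$ lies above $w_n$. By Lemma \ref{limit}, $w_\infty\in\bS_-$, and so $w_\infty=w^\sharp$. The convergence is uniform by Dini's theorem. This finishes the proof of Theorem \ref{thmR}. \qed

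\section{Aubry sets and Mather sets}\label{secA}

We prove Theorem \ref{thmA}. Say that an orbit \emph{crosses} a subsolution $w$ if its projection to $M\times\R$ has a point strictly below $w$ and a point strictly above $w$.

\begin{lemma}\label{cross}
A point $z\in\tN$ belongs to $\tA^*$ if and only if its orbit crosses no subsolution.
\end{lemma}

\begin{proof}
If \eqref{weak} fails, then the orbit crosses $\Psi_{x(t_1),u(t_1)-\eps}$. Conversely, suppose that $w(x(t_1))<u(t_1)$ and $w(x(t_2))>u(t_2)$. For small $\eps>0$ we have $w\le\Psi_{x(t_1),u(t_1)-\eps}$, so \eqref{weak} fails.
\end{proof}

\subsection{Characterizations}
Subsolutions are continuous, so the set of points whose orbit crosses a given subsolution is open. Since $\tN$ is closed, Lemma \ref{cross} shows that $\tA^*$ is closed. Its decomposition follows from Theorem \ref{thmN}(3).

Let $z=(x,u,p)\in\tA^*$ and $z'=(x,u,p')\in\tN$. Choose $v\in\bS_-$ with $z'\in\tN_v$, so that $p'=Dv(x)$. The curve $\zeta_z$ is above $v$ for $t>0$ and below $v$ for $t<0$. It does not cross $v$, so $\zeta_z(t)\in\gr v$ for some $t\ne0$. By Proposition \ref{sub}, the whole arc between the times $0$ and $t$ lies in $\gr v$. Proposition \ref{cal} gives $p=Dv(x)=p'$. This proves item (1).

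\subsection{Asymptotic behavior}
Let $z\in\tN$ be non-wandering. This means that there are $z_n\to z$ and $s_n\to+\infty$ with $\Phi_{s_n}(z_n)\to z$. Suppose that $\zeta_z(t_1)$ is strictly above a subsolution $w$ and $\zeta_z(t_2)$ is strictly below it. For large $n$, the feasible curve $\zeta_{z_n}$ is then strictly above $w$ at time $t_1$, and strictly below $w$ at the later time $s_n+t_2$. This contradicts Proposition \ref{sub}, so $z\in\tA^*$.

The $\alpha$-limit set of a point of $G_{v_-}$ is invariant and is contained in the closed set $G_{v_-}$. So it lies in $\tN_{v_-}$. Its points are non-wandering, so it lies in $\tA^*_{v_-}$. The argument for $\omega$-limit sets is the same. This proves item (2).

\subsection{Inclusion relations}
Static orbits are weakly static, because $\Psi_{x,u-\eps}\le\Psi_{x,u}$. Hence $\cl\tA\subseteq\tA^*$.

Let $z\in\tN$ satisfy $\Phi_{s_n}(z)\to z$ with $s_n\to+\infty$, and let $t_1,t_2\in I_z$. For large $n$, \eqref{semi} gives
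\[
\Psi_{\zeta_z(t_1)}(x(t_2+s_n))=u(t_2+s_n).
\]
The function $\Psi_{\zeta_z(t_1)}$ is continuous, so in the limit we obtain \eqref{semi} for $t_1,t_2$. Thus $z\in\tA$. By Poincar\'e's theorem, positively recurrent points are dense in the support of each Mather measure, so $\tM\subseteq\cl\tA$. If $M$ is closed and $v\in\cS_-$, the nonempty compact invariant set $\tN_v$ carries an invariant probability measure. This proves item (3).

\subsection{The monotone case}
Under the hypothesis of item (4), if $w$ is a subsolution and $\eps>0$, then $w-\eps$ is a subsolution. Let $z\in\tA^*$ and $t_1,t_2\in I_z$, and take $w=\Psi_{\zeta_z(t_1)}$. The point $\zeta_z(t_1)$ is strictly above $w-\eps$. By Lemma \ref{cross}, $w(x(t_2))-\eps\le u(t_2)$ for every $\eps>0$. On the other hand, $w(x(t_2))\ge b_z(x(t_2))=u(t_2)$ by Lemmas \ref{ongraph} and \ref{bus}. So $z\in\tA$. \qed

\section{Examples}\label{secE}

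\subsection{Proof of Theorem \ref{thmO}}
Let $P(u)=\int_0^uds/\rho(s)$. Fix $x_0\in M$, and choose $\delta\in(0,1]$ with $\delta\operatorname{diam}M<P(+\infty)$. Choose a smooth $f$ with $0\le f\le\delta^2$ that vanishes only at $x_0$. Put
\[
d_f(x):=\inf\int\sqrt{f(\gamma)}\,|\dot\gamma|\,dt,\qquad m:=\max_Md_f>0,
\]
where the infimum is over Lipschitz curves $\gamma$ joining $x_0$ to $x$.

All constants are subsolutions of \eqref{E1}. So each equilibrium $z_c:=(x_0,c,0)$ belongs to $\tN$. The solution $b:=b_{z_0}\in\bS_-$ satisfies $b(x_0)=0$, and $b\ge0$ by maximality. Lemma \ref{lipP}, applied with $\delta\rho$, gives $P\circ b\le\delta\operatorname{diam}M<P(+\infty)$. Hence $b\in\cS_-$.

Suppose that $P(+\infty)<\infty$, and choose $c$ with $P(c)+m>P(+\infty)$. Assume that $z_c\in G_v$ for some $v\in\cS_-$, so that $v(x_0)=c$. Take a $v$-calibrated curve $(x,u)$ on $(-\infty,0]$ with $d_f(x(0))=m$. Its lift lies in $\{H=0\}$, where $|\dot x|=|p|=\sqrt f\,\rho(u)$ and $\dot u=|p|^2$. Therefore
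\[
\frac d{dt}P(u(t))=f(x(t))\,\rho(u(t))=\sqrt{f(x(t))}\,|\dot x(t)|.
\]
Since $u$ is bounded, $\int_{-\infty}^0f(x(t))\,dt<\infty$. So $x(t_n)\to x_0$ for some sequence $t_n\to-\infty$, and then $u(t_n)\to c$. Integrating from $t_n$ to $0$ gives
\[
P(u(0))-P(u(t_n))\ge m-d_f(x(t_n)).
\]
In the limit, $P(u(0))\ge P(c)+m>P(+\infty)$, which is impossible. This proves (1).

The argument in the last paragraph did not use the choice of $\delta$. Reversal replaces $\rho(u)$ by $\rho(-u)$ in \eqref{E1}, so the same argument proves (2). \qed

\subsection{Proof of Theorem \ref{thmE}}
The Lagrangian of \eqref{E2} is $L=\lambda u+\frac12|\xi-V(x)|^2$, and (O) holds. Let $\phi_t$ be the flow of $V$.

\medskip
\noindent{\bf Item (1).} The curves $(\phi_t(x),0,0)$ are orbits, and they project to the graph of the subsolution $0$. So they lie in $\tN$.

If $u_0<0$, the curve $(\phi_t(x),u_0e^{\lambda t})$ is feasible. So $\Psi_{x,u_0}$ is unbounded below, and $\Psi_{x,u_0}\equiv-\infty$ by Theorem \ref{thmR}. Hence $u\ge0$ along every orbit in $\tN$. Such an orbit is bounded and satisfies $\dot u\ge\lambda u$, so $u\equiv0$. It follows that $\dot x=V(x)$ and $p=0$. Condition \eqref{weak} holds because its left side is $-\infty$. This identifies $\tN$ and $\tA^*$.

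Now let $\lambda>2K$. Let $(x,u)$ be feasible on $[0,T]$ with $u(0)=0$, and put $r(s):=|\dot x(s)-V(x(s))|$. Then
\begin{equation}\label{cost}
u(T)\ge\frac12\int_0^Te^{\lambda(T-s)}r(s)^2\,ds,
\end{equation}
with equality if $\dot u=L$. We have $\|D\phi_t\|\le e^{Kt}$ for $t\ge0$. So the curve $s\mapsto\phi_{T-s}(x(s))$ has speed at most $e^{K(T-s)}r(s)$. By the Cauchy-Schwarz inequality,
\[
d\bigl(\phi_T(x(0)),x(T)\bigr)^2\le\Bigl(\int_0^Te^{K(T-s)}r(s)\,ds\Bigr)^2\le\frac{2u(T)}{\lambda-2K}.
\]
Writing $O^+(x):=\cl\{\phi_t(x):t\ge0\}$, we obtain
\[
\Psi_{x,0}(y)\ge\tfrac12(\lambda-2K)\,d(y,O^+(x))^2.
\]
Also $\Psi_{x,0}=0$ on the forward orbit of $x$, hence on $O^+(x)$ by continuity. So $(x,0,0)\in\tA$ if and only if $\phi_{t_2}(x)\in O^+(\phi_{t_1}(x))$ for all $t_1,t_2\in\R$. This says exactly that $x$ belongs to its own $\omega$-limit set.

\medskip
\noindent{\bf Item (2).} We have $V_0=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2)$ and
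\[
\langle\nabla_\xi V_0,\xi\rangle=\cos x_1\cos x_2\,(\xi_1^2-\xi_2^2)\le|\xi|^2.
\]
The set $\{\psi=0\}$ consists of four saddles and eight open edges. The edges are heteroclinic orbits, so their points are not recurrent. The complement of $\{\psi=0\}$ consists of four squares, each filled by periodic orbits and one center. Since $V_0$ preserves area, $\tM=\tN$. For $\lambda>2$, item (1) shows that $\tA$ is $\tN$ with the open edges removed. This set is not closed and does not contain $\tM$.

Let $\lambda\le2$. By Theorem \ref{thmA}(3), it remains to show that the edges are static. Write $x\rightsquigarrow y$ if $\Psi_{x,0}(y)=0$. Since $\Psi_{x,0}\ge0$, Proposition \ref{fam}(2) shows that this relation is transitive. We claim that
\begin{equation}\label{corner}
(0,a_0)\rightsquigarrow(c_0,0)\qquad\text{for all }a_0,c_0\in(0,\pi).
\end{equation}
Fix $T\ge1$. For $s\in[0,T]$, let $a=a(s)$ and $c=c(s)$ solve
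\[
\dot a=-\sin a,\quad a(0)=a_0,\qquad \dot c=\sin c,\quad c(T)=c_0.
\]
Then $0<a\le Ce^{-s}$ and $0<c\le Ce^{s-T}$. Here and below $C$ is independent of $T$. Put $\theta=s/T$ and $x(s):=(\theta c,a)$. The two components of $\dot x-V_0(x)$ are
\[
\frac cT+\bigl(\theta\sin c-\sin(\theta c)\bigr)+\sin(\theta c)(1-\cos a),\qquad -\sin a\,\bigl(1-\cos(\theta c)\bigr).
\]
The function $\theta\mapsto\sin(\theta c)-\theta\sin c$ vanishes at $\theta=1$, and its derivative is at most $c^3$ in absolute value on $[0,1]$. Hence
\[
r(s)\le\frac cT+(1-\theta)c^3+\theta ca^2+c^2a,
\]
and so
\[
e^{T-s}r(s)\le C\Bigl(\frac1T+\frac{T-s}Te^{-2(T-s)}+\frac sTe^{-2s}+e^{-T}\Bigr)\le\frac CT.
\]
Since $\lambda\le2$, the equality case of \eqref{cost} gives $\Psi_{(0,a_0),0}(c_0,a(T))\le C/T$. Letting $T\to\infty$ proves \eqref{corner}.

The isometry $(x_1,x_2)\mapsto(\pi-x_2,x_1)$ preserves $V_0$ and permutes the edges of $[0,\pi]^2$ cyclically. Applying \eqref{corner} four times, we get $x\rightsquigarrow y$ for any two points on the same edge of this square. So these edges are static. The reflections $x_i\mapsto-x_i$ also preserve $V_0$, which settles the remaining edges.

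\medskip
\noindent{\bf Item (3).} The zeros of $V=V_0-\psi\nabla\psi$ are the eight critical points of $\psi$. Along the flow,
\[
\frac d{dt}\psi^2=-2\psi^2|\nabla\psi|^2,
\]
and $V=V_0$ on $\{\psi=0\}$. So the eight zeros are the only recurrent points, and by item (1) they make up $\tA$.

If $0<|\psi(x)|<1$, the identity above shows that the $\omega$-limit set of $x$ lies in $\{\psi=0\}$. This limit set is connected. If it consisted of zeros of $V$, it would be a single saddle. But the saddles are hyperbolic, and their stable manifolds lie in the invariant set $\{\psi=0\}$, which does not contain $x$. So the $\omega$-limit set of $(x,0,0)$ is not contained in $\tA$. \qed

\appendix

\section{Generalities}\label{appA}

\subsection{Feasible curves}
By (H1) and (H2), the Lagrangian $L(x,u,\xi):=\sup_p\{p\cdot\xi-H(x,u,p)\}$ is of class $C^2$ and convex in $\xi$. The relations $p=L_\xi$ and $\xi=H_p$ are equivalent, and at corresponding points
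\[
H=p\cdot\xi-L,\qquad L_x=-H_x,\qquad L_u=-H_u.
\]
We record four elementary facts.

\begin{itemize}
\item[(F1)] Since $H(x,u,p)\ge|p|-\max_{|\xi|\le1}L(x,u,\xi)$, the part of $\{H\le0\}$ over a compact subset of $M\times\R$ is compact. So if an orbit in $\{H=0\}$ ceases to exist in finite time, its projection to $M\times\R$ eventually leaves every compact set.
\item[(F2)] The projection of any orbit satisfies $\dot u=L$ and is feasible. Concatenations of feasible curves are feasible. A vertical segment $\{x\}\times[u,u']$, run upward fast enough, is feasible.
\item[(F3)] Let $(x,u)$ be feasible on $[t_1,t_2]$, and put $g:=\dot u-L(x,u,\dot x)\ge0$. For small $|\eta|$, the equation $\dot u_\eta=L(x,u_\eta,\dot x)+g$ with $u_\eta(t_1)=u(t_1)+\eta$ has a solution on $[t_1,t_2]$. The curve $(x,u_\eta)$ is feasible. The difference $u_\eta-u$ has the sign of $\eta$ and tends uniformly to $0$ with $\eta$. This follows from uniqueness and continuous dependence, because $\dot x$ is bounded.
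\item[(F4)] The \emph{reversed} Hamiltonian $\check H(x,u,p):=H(x,-u,-p)$ satisfies (H1) and (H2), and its Lagrangian is $L(x,-u,-\xi)$. Replacing $(x(t),u(t),p(t))$ by $(x(-t),-u(-t),-p(-t))$ takes orbits and feasible curves of $H$ to those of $\check H$. The map $w\mapsto-w$ takes subsolutions to subsolutions, and exchanges backward and forward solutions.
\end{itemize}

\subsection{Subsolutions and potentials}

\begin{proposition}\label{sub}
For a function $w:M\to[-\infty,+\infty]$, the following are equivalent.
\begin{itemize}
\item[(i)] $w$ is a subsolution.
\item[(ii)] Every feasible curve that starts above $w$ stays above $w$.
\item[(iii)] Every feasible curve that starts strictly above $w$ stays strictly above $w$.
\end{itemize}
For each $R>0$, the truncations $w^R=\max\{-R,\min\{w,R\}\}$ of subsolutions are locally Lipschitz, with local constants independent of $w$.
\end{proposition}

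\begin{proof}
By (F3), conditions (ii) and (iii) are equivalent: use a small $\eta<0$ to pass from (ii) to (iii), and let $\eta\to0^+$ for the converse.

Assume (i). Clarke's generalized gradient $\partial w(y)$ at $y\in D_w$ is the convex hull of the limits of nearby gradients, taken outside any given null set. The upper derivative of $w$ at $y$ in the direction $\xi$ is at most $\max_{p\in\partial w(y)}p\cdot\xi$; see \cite[Proposition 2.1.2, Theorem 2.5.1]{Cl}. By continuity and convexity, $H(y,w(y),\cdot)\le0$ on $\partial w(y)$. So every Lipschitz curve $x$ in $D_w$ satisfies
\begin{equation}\label{dom}
\frac d{dt}w(x(t))\le L\bigl(x(t),w(x(t)),\dot x(t)\bigr)\quad\text{a.e.}
\end{equation}
Suppose that a feasible curve starts above $w$ and ends strictly below $w$. Let $t_0$ be the last time at which it is above $w$. By continuity, $w(x(t_0))=u(t_0)$. Just after $t_0$, the function $F:=w(x)-u$ is positive and Lipschitz, and $\dot F\le CF$ by \eqref{dom}. Since $F(t_0)=0$, this contradicts Gronwall's inequality. So (ii) holds.

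Assume (ii). Let $B$ be a relatively compact, geodesically convex ball. Let $\kappa>0$ bound $L(x,u,\xi)$ from above for $x\in B$, $|u|\le R$ and $|\xi|\le1$. For distinct $x,y\in B$ we claim that
\[
w^R(y)\le w^R(x)+\kappa\,d(x,y).
\]
We may assume that the right side is less than $R$; then $w(x)\le w^R(x)$. If $\gamma$ is the unit speed geodesic from $x$ to $y$, the curve $(\gamma(s),w^R(x)+\kappa s)$ is feasible and starts above $w$. So (ii) gives the claim. Hence $w$ is continuous, it is locally Lipschitz on $D_w$, and the last assertion holds.

Finally, let $w$ be differentiable at $x\in D_w$. Solve $\dot u=L$ with $u(0)=w(x)$ along a smooth curve issuing from $x$ with velocity $\xi$. By (ii), $Dw(x)\cdot\xi\le L(x,w(x),\xi)$. As $\xi$ is arbitrary, $H(x,w(x),Dw(x))\le0$.
\end{proof}

\begin{proposition}\label{fam}
\begin{itemize}
\item[(1)] Infima and suprema of arbitrary families of subsolutions, and pointwise limits of subsolutions, are subsolutions. Every sequence of subsolutions has a subsequence converging pointwise in $[-\infty,+\infty]$. If $w_n\to w$ pointwise and $x_n\to x$, then $w_n(x_n)\to w(x)$.
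\item[(2)] $\Psi_{x,u}$ is the largest subsolution $w$ with $w(x)\le u$, and $\Psi^{x,u}$ is the smallest subsolution $w$ with $w(x)\ge u$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Property (iii) of Proposition \ref{sub} passes to infima, and property (ii) passes to suprema. A limit is a supremum of infima. The other statements follow from the Arzel\`a-Ascoli theorem, applied to the truncations, and a diagonal argument.

(2) Solving $\dot u=L(x,u,0)$ for a short time shows that $\Psi_{x,u}(x)\le u$. By (ii), every subsolution with $w(x)\le u$ satisfies $w\le\Psi_{x,u}$. It remains to check (iii) for $\Psi_{x,u}$.

By (F2), every point strictly above $\Psi_{x,u}$ can be reached from $(x,u)$ by a feasible curve. Given a feasible curve that starts at such a point, lower it slightly by (F3), so that it still starts strictly above $\Psi_{x,u}$. Every point of the lowered curve can be reached from $(x,u)$, and so lies above $\Psi_{x,u}$. The original curve therefore stays strictly above $\Psi_{x,u}$. The statement about $\Psi^{x,u}$ follows by reversal.
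\end{proof}

\subsection{Calibrated curves}

\begin{proposition}\label{cal}
Let $w$ be a subsolution, and let $(x,u):[t_1,t_2]\to M\times\R$ be $w$-calibrated. Then $x$ is of class $C^1$, and with $p:=L_\xi(x,u,\dot x)$ the curve $(x,u,p)$ is an orbit of \eqref{CH} in $\{H=0\}$. The function $w$ is differentiable at $x(t)$ for $t_1<t<t_2$. For each $t\in[t_1,t_2]$ such that $w$ is differentiable at $x(t)$, we have $Dw(x(t))=p(t)$.
\end{proposition}

\begin{proof}
The statement is local in time, so we work in a chart. By feasibility and \eqref{dom}, $\dot u=L(x,u,\dot x)$ almost everywhere. Let $\eta$ be a Lipschitz vector function with $\eta(t_1)=0$. For small $|\eps|$, let $u_\eps$ solve
\[
\dot u_\eps=L(x+\eps\eta,u_\eps,\dot x+\eps\dot\eta),\qquad u_\eps(t_1)=u(t_1).
\]
By Proposition \ref{sub},
\begin{equation}\label{touch}
w\bigl(x(t_2)+\eps\eta(t_2)\bigr)\le u_\eps(t_2),
\end{equation}
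with equality at $\eps=0$. Put $E(s):=\exp\int_s^{t_2}L_u\,dt$, where the derivatives of $L$ are evaluated along the given curve. The linearized equation gives
\begin{equation}\label{var}
\frac{d}{d\eps}\Big|_{\eps=0}u_\eps(t_2)=\int_{t_1}^{t_2}E\,(L_x\cdot\eta+L_\xi\cdot\dot\eta)\,ds.
\end{equation}
By \eqref{touch}, this vanishes whenever $\eta(t_2)=0$. By the du Bois-Reymond lemma, $EL_\xi$ agrees almost everywhere with a Lipschitz function whose derivative is $EL_x$. So $p=L_\xi$ has a Lipschitz representative with $\dot p=L_x+L_up$. Then $\dot x=H_p(x,u,p)$ is continuous, and $(x,u,p)$ solves \eqref{CH}.

For general $\eta(t_2)$, integration by parts shows that \eqref{var} equals $p(t_2)\cdot\eta(t_2)$. Use the variations $\frac{s-t_1}{t_2-t_1}\,y$, with $y$ a small vector, in \eqref{touch}. They give a $C^1$ function that touches $w$ from above at $x(t_2)$ and has differential $p(t_2)$ there. By reversal, a $C^1$ function touches $w$ from below at $x(t_1)$ with differential $p(t_1)$. Applying this to subintervals proves the assertions about $Dw$.

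Finally, at interior times $p\cdot\dot x=\frac d{dt}w(x(t))=\dot u=L$. So $H=0$ there, and at the end points by continuity.
\end{proof}

\section{Proof of Lemma \ref{limit}}\label{appB}

Shrinking $W$, we may assume that it is a closed coordinate ball centered at $q$. We use the Euclidean norm of the chart. For large $n$, we replace $\zeta_n$ by its longest final arc contained in $W$. This arc either has duration at least $1$ or starts on $\partial W$.

\medskip
\noindent{\bf Step 1: Slowing down.} By (F1), there is $k>0$ such that $H(x,u,L_\xi(x,u,\xi))>0$ whenever $(x,u)\in W$ and $|\xi|\ge k$. If $\tau>0$ and $|\tau\xi|\ge k$, then
\begin{equation}\label{mono}
\frac d{d\tau}\,\frac{L(x,u,\tau\xi)}{\tau}=\frac{H\bigl(x,u,L_\xi(x,u,\tau\xi)\bigr)}{\tau^2}>0.
\end{equation}
Let $C>0$ bound $|L|$ for $(x,u)\in W$ and $|\xi|\le k$. For a feasible curve $(x,u)$ in $W$, defined on a compact interval, put
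\[
\sigma(t):=\min\Bigl\{1,\ \frac k{|\dot x(t)|},\ \frac C{\max\{\dot u(t),0\}}\Bigr\},
\]
where a quotient with zero denominator is $+\infty$. This function is bounded away from $0$. Reparametrize the curve by $ds=dt/\sigma(t)$. The new velocity is $(\sigma\dot x,\sigma\dot u)$, and the duration does not decrease.

The new curve is feasible. This is clear where $\sigma=1$. Where $\sigma=k/|\dot x|<1$, inequality \eqref{mono} gives
\[
L(x,u,\sigma\dot x)\le\sigma L(x,u,\dot x)\le\sigma\dot u.
\]
In the remaining case, $\sigma\dot u=C\ge L(x,u,\sigma\dot x)$. Moreover $|\sigma\dot x|\le k$ and $-C\le\sigma\dot u\le C$.

\medskip
\noindent{\bf Step 2: Passing to the limit.} By Step 1, we may assume that the curves $\zeta_n=(x_n,u_n)$ are equi-Lipschitz. Their images are unchanged, so they still lie above $w_n$. Each has duration at least $1$ or joins $\partial W$ to a point close to $q$. So their durations are bounded below by some $\delta>0$.

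Along a subsequence, $\zeta_n$ converges uniformly on $[-\delta,0]$ to a Lipschitz curve $\zeta=(x,u)$ with $\zeta(0)=q$, and $\dot x_n\to\dot x$ in the weak-$*$ topology of $L^\infty$. By convexity,
\[
\dot u_n\ge L(x_n,u_n,\dot x)+L_\xi(x_n,u_n,\dot x)\cdot(\dot x_n-\dot x).
\]
Integrating over any subinterval and letting $n\to\infty$ shows that $\zeta$ is feasible.

By Proposition \ref{fam}(1), $w$ is a subsolution and $\zeta$ lies above $w$. If $\zeta$ were strictly above $w$ at some time, then $\zeta(0)=q$ would be strictly above $w$ by Proposition \ref{sub}. Since $q\in\gr w$, the curve $\zeta$ lies in $\gr w$. So it is $w$-calibrated. \qed

\begin{thebibliography}{99}

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, \emph{Herglotz' variational principle and Lax-Oleinik evolution}, J. Math. Pures Appl. \textbf{141} (2020), 99--136.

\bibitem{Cl} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

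\bibitem{Con} G. Contreras, \emph{Action potential and weak KAM solutions}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 427--458.

\bibitem{Fat} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, preliminary version 10, 2008.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, \emph{On the dynamics of contact Hamiltonian systems II: Variational construction of asymptotic orbits}, arXiv:2501.01279.

\bibitem{Mn} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 141--153.

\bibitem{MS} S. Mar\`o and A. Sorrentino, \emph{Aubry-Mather theory for conformally symplectic systems}, Comm. Math. Phys. \textbf{354} (2017), 775--808.

\bibitem{M1} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

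\bibitem{Min} E. Minguzzi, \emph{Causality of spacetimes admitting a parallel null vector and weak KAM theory}, arXiv:1211.2685.

\bibitem{Min2} E. Minguzzi, \emph{Causality theory for closed cone structures with applications}, arXiv:1709.06494.

\bibitem{MK} H. Mitake and K. Soga, \emph{Weak KAM theory for discounted Hamilton-Jacobi equations and its application}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 78.

\bibitem{NW} P. Ni and L. Wang, \emph{Aubry-Mather theory for contact Hamiltonian systems III}, Sci. China Math. \textbf{67} (2024), 2541--2570.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, \emph{Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity}, arXiv:2501.08556.

\bibitem{SYZ} X. Shu, J. Yan and K. Zhao, \emph{Viscosity subsolutions of Hamilton-Jacobi equations and invariant sets of contact Hamilton systems}, arXiv:2105.10906.

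\bibitem{WWY} K. Wang, L. Wang and J. Yan, \emph{Implicit variational principle for contact Hamiltonian systems}, Nonlinearity \textbf{30} (2017), 492--515.

\bibitem{WWY2} K. Wang, L. Wang and J. Yan, \emph{Aubry-Mather theory for contact Hamiltonian systems}, Comm. Math. Phys. \textbf{366} (2019), 981--1023.

\bibitem{WWY4} K. Wang, L. Wang and J. Yan, \emph{Aubry-Mather theory for contact Hamiltonian systems II}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 555--595. Statement numbers refer to arXiv:2107.07088.

\bibitem{WYZ} K. Wang, J. Yan and K. Zhao, \emph{Chaos in contact Hamilton-Jacobi equations}, arXiv:2612.49613.

\bibitem{WY} L. Wang and J. Yan, \emph{Weak KAM theory for general Hamilton-Jacobi equations III: the variational principle under Osgood conditions}, arXiv:1408.3790.

\end{thebibliography}

\end{document}
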